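\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cK}{{\cal K}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\step}[1]{\medskip\noindent{\em Step #1}:}

\begin{document}

\title{Sparse Broad Histogram Method for Multiparametric Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A lattice Hamiltonian with $N$ spins and $P\ge2$ terms has of order $N^P$ macrostates. We prove that all their degeneracies, apart from an arbitrarily small fraction next to the edge of the spectrum, can be obtained with relative error $\epsilon$ from $O(N^{P/2}\epsilon^{-2}\ln^4N)$ independent microcanonical samples. Almost all macrostates are never visited. The result holds for all translation-invariant, finite-range, integer-valued terms, and includes critical points and coexistence regions. We apply it to the Ising model with next-nearest neighbor interactions and to the Ising model in a field. We also show that no method which treats the Hamiltonian as a black box can lower the exponent $P/2$.
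\end{abstract}

\bigskip

Much of the progress in Monte Carlo simulation has come from extracting more information from each configuration. Reweighting \cite{fs,mbar}, multicanonical and Wang--Landau sampling \cite{berg,wl}, and the broad histogram and transition matrix methods \cite{bhm,tmmc} all replace repeated runs by one estimate of the spectral degeneracy. The reward is greatest for Hamiltonians with several couplings, where the joint degeneracy of the $P$ terms contains the whole phase diagram. The price is also greatest there, since $N$ spins give of order $N^P$ macrostates.

Lima, de Oliveira and Penna \cite{lop} extended the Broad Histogram Method (BHM) to this case. Their random walk visits each macrostate about $4000$ times, and its cost grows as $L^6$ for two couplings on an $L\times L$ lattice. Later methods organize the walk better \cite{ren,chan}, but still visit every macrostate up to symmetry. A recent two-parameter study, for instance, stops at $L=24$ \cite{filho}. Fewer visits suffice if the entropy is smoothed or interpolated \cite{zhou,tether,llr,guagnelli}. One then either obtains a smoothed quantity, or has to assume that the entropy is regular on the chosen scale. Rigorous sample bounds are known for one parameter and canonical sampling. There, about $N/\epsilon^2$ samples give the partition function \cite{svv,kolm,guo}, and Harris and Kolmogorov \cite{hk} also obtain degeneracies. However, their relative error bound covers only the levels which have probability at least $\delta$ at some temperature, at a cost growing as $1/\delta$. This is of little help inside a coexistence region, where the canonical probabilities are suppressed by interfaces.

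In this paper we show that the number of visits can be reduced to the square root of the number of macrostates, up to logarithms, with a proved error bound for each individual degeneracy. Two ideas are used. First, many virtual movements can be made at once, so that one configuration carries exact information about macrostates at distance $\sqrt N$. Second, this information suffices if the samples are taken at the right places, which turn out to be the {\em minima} of the entropy plus a parabola. To our knowledge, this is the first guarantee for the joint degeneracy of a general lattice model with a vanishing number of samples per macrostate. Our bounds count independent samples. The time that a given dynamics needs to produce one is a separate question, which we do not settle.

Consider a periodic $d$-dimensional lattice with $N=L^d$ sites and $q\ge2$ states per site. The Hamiltonian of a microstate $X$ is given by
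\begin{equation}
-{\cal H}(X)/T=\gamma\cdot s(X),\qquad s(X)=\sum_i\varphi(\tau_iX).
\end{equation}
Here $\gamma\in\mathbb{R}^P$ contains the couplings, $\tau_i$ is the translation by $i$, and $\varphi$ is a $\Z^P$-valued function of finitely many spins. The changes of $s$ under single-spin changes generate a subgroup of $\Z^P$. We assume that its rank is $P$, since otherwise some combination of the terms is constant and can be dropped. Subtracting from $\varphi$ its value in a uniform microstate and changing basis, we arrange that this subgroup is $\Z^P$ itself, with basis $e_1,\dots,e_P$, and that $s(X)\in\Z^P$.

A value of $s$ is a {\em macrostate}, and $g(s)$ is the number of its microstates. A {\em visit} to $s$ returns one of them, uniformly and independently of the past. We write $\langle\cdot\rangle_s$ for the corresponding average.

For a box of side $k$, let $s_k$ be the sum of the terms lying entirely inside it. Filling the lattice with such boxes gives, for every unit vector $e$,
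\[
\max\,e\cdot s/N=\max\,e\cdot s_k/k^d+O(1/k+k/L).
\]
Hence the convex hulls of the values of $s/N$ and of $s_k/k^d$ converge to the same compact convex set $\cC$. Its boundary consists of ground-state densities. We fix any convex polytope $\cK$ of positive volume in the interior of $\cC$, and put $D=N\cK$. Throughout, $L$ is large, and constants may depend on the model and on $\cK$, but not on $L$ or $\epsilon$. Our main result is the following.

\begin{quote}\em
Let $P\ge2$ and $1/N\le\epsilon\le1/2$. The procedure below makes
\begin{equation}\label{main}
O(N^{P/2}\epsilon^{-2}\ln^4N)
\end{equation}
visits, to $O(N^{P/2}\ln N)$ distinct macrostates, and $O(N^P\epsilon^{-2}\ln^{P+2}N)$ arithmetic operations. With probability at least $1-1/N$, it gives all the ratios $g(t)/g(s)$, for $s,t\in D\cap\Z^P$, within a factor $e^{\pm\epsilon}$. For any fixed $\Gamma$, a large enough $\cK$ also gives these $g(s)$ themselves, and the partition function $Z(\gamma)$ for all $|\gamma|\le\Gamma$, within the same factor.
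\end{quote}

The procedure and its proof are given together, in seven steps.

\step{1} Choice of commuting movements. Each $e_j$ is a sum of finitely many single-spin changes of $s$. Place the neighborhoods which realize these changes disjointly in a cube of fixed size, and fill the rest of the cube arbitrarily. This gives two patterns, $\pi_j^-$ before the changes and $\pi_j^+$ after them. Replacing $\pi_j^-$ by $\pi_j^+$ adds $e_j$ to $s$, whatever the spins outside.

Now choose disjoint cubes of this size in the lattice, called blocks, and give each a type $j\in\{1,\dots,P\}$, with order $N$ blocks of each type. A block of type $j$ is a {\em switch} if it shows $\pi_j^-$ (off) or $\pi_j^+$ (on). Let $a_j(X)$ and $b_j(X)$ count the switches of type $j$ which are off and on. Toggling a switch neither creates nor destroys switches. The microstates therefore split into {\em classes} $\Omega$, each formed by all settings of a fixed set of switches.

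Let $w_\Omega(s)$ be the number of microstates of $\Omega$ in the macrostate $s$. A visit to $s$ finds the class $\Omega$ with probability $\mu_s(\Omega)=w_\Omega(s)/g(s)$. If $X\in\Omega$ lies in $s$, then
\begin{equation}\label{R}
R(X,u):=\frac{w_\Omega(s+u)}{w_\Omega(s)}=\prod_{j=1}^P\frac{a_j!\,b_j!}{(a_j-u_j)!\,(b_j+u_j)!},
\end{equation}
with $R=0$ unless $-b_j\le u_j\le a_j$ for all $j$. Summing over classes, we obtain for any macrostates $s,t$ and any $r>0$
\begin{gather}
\langle R(X,t-s)\rangle_s\le g(t)/g(s),\label{mean}\\
r\,g(s)\,\big\langle\min\{1,R(X,t-s)/r\}\big\rangle_s=g(t)\,\big\langle\min\{1,rR(X,s-t)\}\big\rangle_t .\label{bh}
\end{gather}
Indeed, the left side of (\ref{mean}) is the sum of $w_\Omega(t)/g(s)$ over the classes which meet $s$, and both sides of (\ref{bh}) equal $\sum_\Omega\min\{rw_\Omega(s),w_\Omega(t)\}$. Equation (\ref{bh}) is a broad histogram relation between distant macrostates, written in the form of Bennett's acceptance ratio \cite{bennett}.

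\step{2} Abundance of switches. Call $X$ {\em rich} if $a_j,b_j\ge\eta N$ for all $j$. This depends only on the class and macrostate of $X$, so we also say that $\Omega$ is rich at $s$. Let $[x]$ be the point of $\Z^P$ obtained by rounding $x$. We claim that there is an $\eta\in(0,1)$ such that
\begin{equation}\label{rich}
g([x])\ge1\quad\text{and}\quad\mu_{[x]}(\text{not rich at }[x])\le e^{-\eta N}\qquad\text{for all }x\in D.
\end{equation}
This is a pattern theorem. Such theorems, and the exchange of two patterns to compare neighboring counts, go back to Kesten \cite{kesten}; see \cite{hofstad} for random fields. Our proof adapts the usual argument for the equivalence of ensembles \cite{lanford}.

In a canonical ensemble with $|\gamma|\le\Gamma$, any pattern in a block has probability at least some $p(\Gamma)>0$, given the spins outside. Each $a_j$ and $b_j$ thus dominates a binomial variable with mean of order $N$. By the Chernoff bound, for some $\eta=\eta(\Gamma)>0$,
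\begin{equation}\label{canon}
\Prob_\gamma(X\text{ is not rich})\le e^{-2\eta N}.
\end{equation}
Conditioned on its macrostate, a canonical sample is uniform. So it suffices to find, for each $s=[x]$, a bounded $\gamma$ with $\Prob_\gamma(s)\ge e^{-o(N)}$, uniformly in $x$.

Fill the lattice with $\lfloor L/k\rfloor^d$ boxes of side $k=\lfloor\sqrt L\rfloor$, and fix the leftover spins. Put $\delta=L^{-1/8}$. Reserve a fraction of order $\delta$ of the boxes, and fill them with order $\delta N$ disjoint copies of each of the $2P$ patterns. Let $s^0=O(\delta N)$ be the sum of their $s_k$. Let $M$ be the number of remaining boxes, and put $y=(s-s^0)/(Mk^d)=s/N+O(\delta)$.

A ball of some fixed radius $\rho>0$ about $y$ lies in the hull of the values of $s_k/k^d$. Hence the partition function $\zeta(\gamma)=\sum e^{\gamma\cdot s_k}$ of one box satisfies
\[
\ln\zeta(\gamma)-k^d\,\gamma\cdot y\ge\rho k^d|\gamma| .
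\]
The left side equals $k^d\ln q$ at $\gamma=0$. It therefore has a minimum at some $|\gamma|\le(\ln q)/\rho$, where the canonical mean of $s_k$ is $k^dy$.

Fill the $M$ boxes independently with this canonical law. Since $M^{-1/2}=O(L^{-1/4})$, Chebyshev's inequality gives $s(X)-s=O(NL^{-1/4})$ with probability at least $1/2$. This discrepancy is $o(\delta N)$, so it can be removed exactly by exchanging patterns in the reserved boxes. Different fillings give different microstates of $s$, and each such filling has probability at most $\zeta^{-M}e^{\gamma\cdot s+O(\delta N)}$. Thus
\[
g(s)e^{\gamma\cdot s}\ge\tfrac12\zeta^Me^{-O(\delta N)}\ge Z(\gamma)e^{-O(\delta N)},
\]
which proves (\ref{rich}). Steps 3 to 7 use only (\ref{R}) and (\ref{rich}), and no other property of the lattice.

\step{3} Measurement of slopes. Define
\[
A=\frac{4\sqrt P}{\eta}\ln\frac1\eta+\frac{16\ln q}{\eta^2},\qquad\xi=\sqrt{N/A},\qquad\kappa=P\ln\frac1\eta+1 .
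\]
For $x\in D$ let $S(x)=\ln g([x])$, so that $0\le S\le N\ln q$. A rich microstate has a {\em slope} $\theta$, with components $\theta_j=\ln(a_j/b_j)$ of modulus at most $\ln(1/\eta)$. For any vector $\theta$ obeying this bound, the choice of $A$ gives
\begin{equation}\label{far}
\theta\cdot v-|v|^2/\xi^2\le-N\ln q\qquad\text{if }|v|>\eta N/4 .
\end{equation}

For $0\le u_j\le\eta N/2$, the $j$-th factor of (\ref{R}) is at least $[(a_j-u_j)/(b_j+u_j)]^{u_j}$. Its logarithm is then at least $\theta_ju_j-3u_j^2/(\eta N)$, and the same bound follows for negative $u_j$ by symmetry. Rounding changes each component of a difference by at most $1$, and $A\ge6/\eta$. Therefore, if $X$ is rich and lies in $[x]$,
\begin{equation}\label{near}
\ln R(X,[x+v]-[x])\ge\theta\cdot v-|v|^2/\xi^2-\kappa\qquad\text{if }|v|\le\eta N/4 .
\end{equation}

To measure the slope at $x$, we make $m_0=\lceil(2P+3)\ln N\rceil$ visits to $[x]$ and take the mean $\bar\theta$ of their slopes. (A microstate which is not rich counts as a failure.) By (\ref{mean}) and Markov's inequality for the product of the $m_0$ values of $R$, the mean of $\ln R(X,[y]-[x])$ exceeds $S(y)-S(x)+1$ with probability at most $e^{-m_0}$. There are $O(N^P)$ points $[y]$. So, except with probability $N^{-P-2}$,
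\begin{equation}\label{semi}
S(y)\ge S(x)+\bar\theta\cdot(y-x)-|y-x|^2/\xi^2-\kappa-1\qquad\text{for all }y\in D .
\end{equation}
Here we used (\ref{near}) for nearby $y$ and (\ref{far}) for distant $y$.

The entropy thus cannot bend down sharply. Nothing so far prevents it from bending up sharply, as happens when one kind of configuration takes over from another. For this reason the macrostates to be visited will be chosen adaptively.

\step{4} Choice of the macrostates to be visited. Take a cubic grid with spacing $\xi$ and $2^J=O(\sqrt N)$ points per side, covering $D+[-N,N]^P$. For each grid point $z$ define
\[
\Phi_z(x)=S(x)+2|x-z|^2/\xi^2 .
\]
We shall find a point $x_z\in D$ such that
\begin{equation}\label{prox}
\Phi_z(x_z)\le\Phi_z(y)+B\quad\text{for all }y\in D,\qquad B=2\kappa+3 .
\end{equation}
The macrostate $t_z=[x_z]$ is the {\em anchor} of $z$, and we abbreviate $\mu_{t_z}$ to $\mu^z$. Anchors which coincide are counted separately. The $x_z$ are approximate proximal points \cite{moreau}. Their use is modeled on the approximation of a convex body by projecting a net onto it \cite{dudley,bi}.

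By (\ref{semi}), a measurement at $x$ gives a vector $p=\bar\theta+4(x-z)/\xi^2$, of length $O(1)$, such that
\begin{equation}\label{sub}
\Phi_z(y)\ge\Phi_z(x)+p\cdot(y-x)-\kappa-1\qquad\text{for all }y\in D .
\end{equation}
In particular, such a vector exists at every $x\in D$.

We use the center of gravity method, with a certificate as in \cite{nor}. Starting from $D_1=D$, measure $p_i$ at the centroid $x_i$ of $D_i$, and put $D_{i+1}=\{y\in D_i:p_i\cdot(y-x_i)\le0\}$. If $p_i=0$, then $x_i$ already satisfies (\ref{prox}) and we stop. Otherwise we apply Gr\"unbaum's theorem \cite{grunbaum}: a hyperplane through the centroid of a convex body leaves at least a fraction $1/e$ of the volume on each side. After $n$ cuts, at most a fraction $(1-1/e)^n$ of $D$ remains.

Suppose that some $y\in D$ had $p_i\cdot(y-x_i)<-1$ for all $i\le n$. Then $D_{n+1}$ would contain $y+(c/N)(D-y)$ for a constant $c>0$, which is a fraction $(c/N)^P$ of $D$. This is impossible for a suitable $n=O(\ln N)$. By the minimax theorem, there are then weights $\lambda_i\ge0$ of sum $1$ with
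\[
\sum_i\lambda_i\,p_i\cdot(y-x_i)\ge-1\qquad\text{for all }y\in D .
\]
They are found by a linear program, with one such constraint for each vertex of $D$.

Set $x_z=\sum_i\lambda_ix_i$. Averaging (\ref{sub}) over the $x_i$ gives $\Phi_z(y)\ge\sum_i\lambda_i\Phi_z(x_i)-\kappa-2$. Applying (\ref{sub}) at $x_z$ gives $\sum_i\lambda_i\Phi_z(x_i)\ge\Phi_z(x_z)-\kappa-1$. This proves (\ref{prox}). Finding all anchors takes $O(N^{P/2}\ln^2N)$ visits to $O(N^{P/2}\ln N)$ macrostates.

\step{5} Two properties of the anchors. The first is that neighboring anchors overlap:
\begin{equation}\label{overlap}
\sum_\Omega\min\{\mu^z(\Omega),\mu^{z'}(\Omega)\}\ge\omega:=\tfrac18e^{-2(B+\kappa+2)}\qquad\text{if }|z-z'|=\xi .
\end{equation}
Write $x_z=y+v$ and $x_{z'}=y-v$, where $y\in D$. Averaging (\ref{prox}) for $z$ and $z'$ gives
\begin{equation}\label{mid}
\frac{S(x_z)+S(x_{z'})}2-S(y)\le B+\frac{2(z-z')\cdot v-2|v|^2}{\xi^2}\le B+2-\frac{3|v|^2}{2\xi^2}.
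\end{equation}
The left side is at least $-N\ln q$, so (\ref{far}) with $\theta=0$ forces $|v|\le\eta N/4$. We may then apply (\ref{near}) at $y$, with $v$ and with $-v$. The slope cancels, and for each class which is rich at $[y]$,
\[
\sqrt{w_\Omega(t_z)w_\Omega(t_{z'})}\ge w_\Omega([y])\,e^{-|v|^2/\xi^2-\kappa}.
\]
Summing, and using (\ref{rich}) and (\ref{mid}), we find $\sum_\Omega\sqrt{\mu^z\mu^{z'}}\ge\frac12e^{-B-\kappa-2}$. By the Cauchy--Schwarz inequality, the square of this sum is at most $2\sum_\Omega\min\{\mu^z,\mu^{z'}\}$. This proves (\ref{overlap}).

The second property is that a class which matters at an unvisited macrostate also matters at some anchor. Let $t\in D\cap\Z^P$, and let $\Omega$ be rich at $t$, with slope $\theta$ there. Let $z=z(\Omega,t)$ be the grid point nearest to $z^*=t+\xi^2\theta/4$, with ties broken by a fixed rule. Then
\begin{equation}\label{dom}
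\mu_t(\Omega)\le C_0\,e^{-|x_z-t|^2/(2\xi^2)}\,\mu^z(\Omega),\qquad C_0=e^{B+\kappa+2P}.
\end{equation}
To see this, put $v=x_z-t$ and note that $|z-z^*|\le\sqrt P\,\xi/2$. Inequality (\ref{prox}) with $y=t$ gives
\[
S(x_z)-S(t)\le B+\theta\cdot v+\frac{4(z-z^*)\cdot v-2|v|^2}{\xi^2}\le B+2P+\theta\cdot v-\frac{3|v|^2}{2\xi^2}.
\]
Again (\ref{far}) forces $|v|\le\eta N/4$. Subtracting this inequality from (\ref{near}), taken at $x=t$, gives (\ref{dom}).

\step{6} Degeneracies of the anchors. For the anchors $s,t$ of two neighboring grid points, relation (\ref{bh}) reads $g(t)/g(s)=rU(r)/V(r)$. Here $U$ and $V$ are the averages on its left and right sides, both of quantities in $[0,1]$. At $r=g(t)/g(s)$ both equal the overlap (\ref{overlap}). Hence both are at least $\omega/e$ for some $r=e^i$, with $i$ an integer and $|i|\le N\ln q+1$.

By Hoeffding's inequality, $O(\ln N)$ pilot visits estimate $U$ and $V$ within $\omega/(4e)$ for all these $r$, except with probability $N^{-P-2}$. For each grid edge we fix the $r$ which maximizes the smaller of the two estimates. Then $U,V\ge\omega/6$.

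Consider a path of $\ell$ grid edges, and estimate each $U$ and each $V$ on it from $m$ fresh visits. The product of the estimates of $U$ is unbiased, with relative variance at most $(1+6/(\omega m))^\ell-1$. The same holds for $V$. For $0<\alpha<1$ and a suitable $m=O(\ell/\alpha^2)$, Chebyshev's inequality gives the ratio of the degeneracies at the two ends within $e^{\pm\alpha}$, with probability at least $3/4$. The median of $O(\ln N)$ repetitions fails with probability at most $N^{-P-2}$. One path thus costs $O(\ell^2\alpha^{-2}\ln N)$ visits.

Long paths are expensive, so we use few of them. Label the grid by $\{0,\dots,2^J-1\}^P$. A nonzero label has level $h$ if $2^h$ is the largest power of two dividing all its coordinates. Its parent is obtained by rounding each coordinate down to a multiple of $2^{h+1}$. There are at most $2^{P(J-h)}$ labels of level $h$, each within $P2^h$ edges of its parent. Every label reaches $0$ in at most $J$ generations.

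We compare each anchor with that of its parent, taking $\alpha=\epsilon/(6J)$. This yields numbers $\hat g_z$ equal to $g(t_z)$ within $e^{\pm\epsilon/6}$, up to one common factor. Since $P\ge2$, the number of visits is of order
\[
\sum_{h<J}2^{P(J-h)}\,4^h\,J^2\epsilon^{-2}\ln N\le2^{PJ}J^3\epsilon^{-2}\ln N ,
\]
in agreement with (\ref{main}).

\step{7} Degeneracies of all other macrostates. Make $m=O(\epsilon^{-2}\ln N)$ fresh visits to each anchor. Divide space into cubic cells of side $\xi$. For $t\in D\cap\Z^P$, let $I$ be the set of $z$ for which $x_z$ is within $\xi\ln N$ of the cell of $t$. Let $\chi=1$ if the class $\Omega$ of a sample is rich at $t$ and $z(\Omega,t)\in I$, and $\chi=0$ otherwise. This is decided from the counts $a_j,b_j$ of the sample. We combine the samples as in multiple histogram reweighting \cite{fs,mbar}:
\begin{equation}\label{est}
\hat g(t)=\frac1m\sum_{z\in I}\ \sum_{X\text{ drawn for }z}\frac{\chi\,R(X,t-t_z)}{\sum_{z'\in I}R(X,t_{z'}-t_z)/\hat g_{z'}} .
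\end{equation}

Replacing each $\hat g_{z'}$ by $g(t_{z'})$ changes this by the common factor and by at most $e^{\pm\epsilon/6}$. After the replacement, $\hat g(t)/g(t)$ is a sum of independent terms
\[
\frac1m\,\frac{\chi\,\mu_t(\Omega)}{\sum_{z'\in I}\mu^{z'}(\Omega)} .
\]
By (\ref{dom}), these lie in $[0,C_0/m]$. Their means add up to $\sum_\Omega\chi\,\mu_t(\Omega)$. By (\ref{rich}), and by (\ref{dom}) summed over $z\notin I$, this differs from $1$ by at most
\[
e^{-\eta N}+2^{PJ}C_0\,e^{-(\ln N)^2/2}=o(\epsilon).
\]
The Chernoff bound now places the sum within $e^{\pm\epsilon/6}$ of $1$, except with probability $N^{-P-2}$.

Altogether we have excluded $O(N^P)$ events of probability at most $N^{-P-2}$. Outside them, all ratios $\hat g(t)/\hat g(s)$ are correct within $e^{\pm2\epsilon/3}$.

Each sample in (\ref{est}) serves $O(\ln^PN)$ cells. With a table of factorials, it needs $O(N^{P/2})$ operations per cell, for its denominator and all its numerators. Step 7 therefore takes $O(N^P\epsilon^{-2}\ln^{P+1}N)$ operations. Counting switches and processing the pilot samples take $O(N)$ operations per visit, and the centroids and linear programs take a power of $\ln N$ per anchor. This gives the stated operation count.

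It remains to normalize $\hat g$ and to obtain $Z$. By toggling switches, a rich microstate can be moved by $\lfloor\eta N\rfloor$ in either direction along every axis. For large $L$, its density $s/N$ thus lies in $\cC$, at distance at least $\eta/2$ from the boundary. Given $\Gamma$, take $\eta=\eta(\Gamma)$ from (\ref{canon}), and choose $\cK$ to contain all such points. Then every canonical ensemble with $|\gamma|\le\Gamma$ has exponentially small weight outside $D$. The case $\gamma=0$ shows that the normalization $\sum_{t\in D}\hat g(t)=q^N$ gives $|\ln\hat g-\ln g|\le2\epsilon/3+o(\epsilon)$. The same bound then holds for $\sum_{t\in D}\hat g(t)e^{\gamma\cdot t}$ as an estimate of $Z(\gamma)$. This completes the proof of the main result.

Other observables need no further visits. The canonical weights are known within $e^{\pm2\epsilon}$, and the variance of ${\cal H}$ is the minimum over $E$ of the mean of $({\cal H}-E)^2$. So the specific heat is also known within $e^{\pm2\epsilon}$ for all $|\gamma|\le\Gamma$, up to an exponentially small additive term. For an observable $0\le Q\le1$, reset the switches of each sample uniformly among the settings which lie in $t$, and multiply its term in (\ref{est}) by the resulting value of $Q$. The normalized terms still lie in $[0,C_0/m]$. By Bernstein's inequality, dividing the new sum by $\hat g(t)$ gives $\langle Q\rangle_t$ within $O(\epsilon)$.

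As examples we take the two square lattice models of \cite{lop}, with $L$ even. In both, the switches can be single spins, and the counts $a_j,b_j$ are restricted versions of the usual BHM counts of potential movements.

The first is the Ising model with nearest and next-nearest neighbor interactions,
\[
{\cal H}=-J_1E_1-J_2E_2,\qquad E_1=\sum_{\rm nn}\sigma_i\sigma_j,\qquad E_2=\sum_{\rm nnn}\sigma_i\sigma_j .
\]
The sites with both coordinates even do not interact with each other. Such a site is a switch of type 1 if its nearest neighbors sum to $2$ and its next-nearest neighbors sum to $0$. It is of type 2 if these sums are $0$ and $2$. Turning its spin from $-1$ to $+1$ changes $(E_1,E_2)$ by $(4,0)$ or $(0,4)$, and these vectors generate all possible changes.

The second is the Ising model in a field,
\[
{\cal H}=-J_1E_1+h\,m,\qquad m=\sum_i\sigma_i ,
\]
with either sign of $J_1$. A site of one checkerboard sublattice is a switch of type 1 or 2 if its neighbors sum to $0$ or $2$, respectively. The changes of $(E_1,m)$ are $(0,2)$ and $(4,2)$, which again generate all changes.

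In both models toggling preserves the set of switches. Moreover, (\ref{canon}) follows by considering order $N$ of the candidate sites with disjoint $3\times3$ neighborhoods. The proof therefore applies unchanged. Of order $L^4$ degeneracies are obtained from $O(L^2\epsilon^{-2}\ln^4L)$ visits. In the second model they include the macrostates with $|m|/N$ below the spontaneous magnetization, where the two ferromagnetic phases coexist.

We now turn to the efficiency of the method. Table 1 compares the costs under the convention of \cite{lop}, in which a visit takes one lattice sweep. Up to logarithms, the time of our procedure is then that of writing down its output.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Method & Visits & Time & Time for $P=d=2$\\
\hline
Multiparametric BHM \cite{lop} & $N^P$ & $N^{P+1}$ & $L^6$\\
This paper & $N^{P/2}$ & $N^P$ & $L^4$\\
\hline
\end{tabular}
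\caption{Growth of the cost at fixed $\epsilon$, with one sweep per visit. Logarithmic factors are omitted.}
\end{table}

The number of visits cannot be reduced further without using more information about the Hamiltonian than Steps 3 to 7 do.

\begin{quote}\em
Fix $P\ge2$. There is a $c>0$ with the following property. For arbitrarily large $N$ and all $1/N\le\epsilon\le c$, there is a family of $N$-spin systems with the same known switches, obeying (\ref{R}) and (\ref{rich}) with fixed $\eta$ and $\cK$, on which any method needs $cN^{P/2}/\epsilon^2$ visits to obtain all ratios $g(t)/g(s)$ in $D$ within $e^{\pm\epsilon}$ with probability $2/3$. This remains true if the method may also evaluate $s(X)$ on $e^{cN}$ microstates of its choice.
\end{quote}

The proof compares systems which are hard to tell apart, as do the one-parameter lower bounds of \cite{kolm,hk,guo}. Let $n$ be a multiple of $8$, and $N=(P+1)n$. A microstate consists of a string $Y$ of $n$ bits and of $n$ one-bit switches of each type. We put $s=y(Y)+b$, where $b_j$ counts the switches of type $j$ which are on. Let
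\[
G=\lceil\sqrt n\,\rceil\Z^P\cap[-n/8,n/8]^P,\qquad D=[3n/8,5n/8]^P .
\]
In the reference system, the function $y(Y)$ takes each value in $G$ on $H=2^{n/2}$ strings. On all other strings it takes the value $y_\infty=-3ne_1$. In the system labeled by $y^*\in G$, the value $y^*$ is taken on $(1+\beta)H$ strings instead. Here $2^{P+4}\epsilon\le\beta\le2^{P+5}\epsilon$, and $\beta H$ is an integer. In each system the strings are assigned their values uniformly at random. Every microstate in $D$ is rich, with $\eta N=n/4$.

Let $p_s(y)$ be the probability that a visit to $s$ in the reference system finds $y(Y)=y$. Passing to the system $y^*$ multiplies $g(s)$, for $s\in D$, by $1+\beta p_s(y^*)$. Let $s_0$ be the center of $D$. From $\binom n{n/2+u}\le e^{-u^2/n}\binom n{n/2}$ and $\sum_{i\in\Z}e^{-i^2}<2$ we get $p_{s_0+y^*}(y^*)\ge2^{-P}$. On the other hand, $p_{s_0}(y^*)\le2^{-P-1}$ for all but at most $2^{P+1}$ values of $y^*$. For each of the remaining values, the ratio $g(s_0+y^*)/g(s_0)$ changes by a factor of at least $1+4\epsilon>e^{2\epsilon}$. The method must therefore distinguish each of these systems from the reference one.

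Suppose that it makes at most $\nu\le2^{n/8}$ visits and at most $2^{n/8}$ evaluations. With probability $1-O(|G|2^{-n/4})$, no visit returns a string seen before, and every evaluation at a new string finds $y_\infty$. Up to this error in total variation, we may replace the experiment by one in which this always happens. The new strings are then uniform among those not yet seen, and the switches are uniform given $s$ and $y$. Only the law of the value $y$ found in a visit depends on the system.

For one visit, with $p=p_s(y^*)$, the relative entropy of the reference law with respect to that of the system $y^*$ is
\[
\ln(1+\beta p)-p\ln(1+\beta)\le\beta^2p/2 .
\]
Since $\sum_{y^*}p_s(y^*)\le1$, the chain rule bounds the relative entropies of the whole experiment, summed over $y^*$, by $\nu\beta^2/2$. Distinguishing two systems requires a total variation distance of $1/3-o(1)$. By Pinsker's inequality, this requires a relative entropy of at least $1/5$. Hence
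\[
\nu\ge\frac{2\,(|G|-2^{P+1})}{5\beta^2}.
\]
Since $|G|$ is of order $N^{P/2}$, the claim follows. These systems do not have finite range, so the bound does not exclude faster methods for particular lattice models.

In conclusion, the broad histogram method does not need to visit the macrostates whose degeneracy it determines. For finite-range lattice Hamiltonians, about $N^{P/2}$ well-placed samples determine the $N^P$ degeneracies, with no assumption on the phase diagram. The result has three limits. It leaves out a rim next to the ground states, which has exponentially small weight above any fixed positive temperature. It assumes independent microcanonical samples, and says nothing about relaxation times. Finally, it is asymptotic: the constants are polynomial in $1/\eta$, the $\eta$ given by our proof is very small, and we have run no simulations to find the size at which the gain sets in.

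\end{document}
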